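\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{On Saari's Conjecture for the Logarithmic $N$-body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motions with constant moment of inertia are studied for bodies that attract
each other with a force inversely proportional to the distance. Saari's
conjecture predicts that such motions are rigid. For this force it is shown to
be false in three-dimensional space, with all masses positive. The
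counterexample has five bodies with masses in the ratio $2:2:2:2:1$, and its
squared mutual distances are elliptic functions of time. It is the end point of
a one-parameter family of counterexamples in $\R^4$. These are the only
counterexamples in which four equal masses form a parallelogram around a central
body. For three bodies the conjecture is proved for all positive masses and in
every dimension.
\end{abstract}

\section{Introduction}

The \emph{logarithmic $N$-body problem} is the system
\begin{equation}\label{eq:newton}
\ddot q_n=\sum_{j\ne n}m_j\,\frac{q_j-q_n}{|q_j-q_n|^2},\qquad n=1,\dots,N,
\end{equation}
where $q_n\in\R^d$ and $m_n>0$ are the positions and the masses. Its potential
energy is $\sum_{i<j}m_im_j\log|q_i-q_j|$. It is the case $\alpha=0$ of the
$N$-body problem with force $r^{-\alpha-1}$, in which $\alpha=1$ is Newton's
law. A solution will always be collision-free on an open interval of time, with
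its center of mass at rest at the origin. Its \emph{moment of inertia} is
$I=\sum m_n|q_n|^2$. It is \emph{rigid} if all mutual distances are constant.

Relative equilibria are rigid, so they have constant $I$. Saari \cite{Saari}
conjectured that in the Newtonian problem no other solution has this property.
For three bodies, this was proved by McCord \cite{McCord} for equal masses in
the plane, and by Moeckel \cite{Moeckel1,Moeckel2} for all masses and in every
dimension. The collinear case is due to Diacu, P\'erez-Chavela and Santoprete
\cite{DPS}. A recent preprint of Mitra and Cao \cite{MC} treats four equal
masses in the plane.

The same assertion for other exponents is known as the generalized Saari
conjecture; see \cite{FFOT} for its statement and history. It has some
exceptions. It fails for the harmonic potential \cite{Santoprete} and for a
rectilinear motion under the quartic potential \cite{FFOT}, where the forces are
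polynomial. It fails for $\alpha=2$, where $\ddot I$ is a multiple of the energy
\cite{Roberts}. Roberts \cite{Roberts} also gave five-body counterexamples in
which one mass is negative.

The work closest to ours is that of Fujiwara, Fukuda and Ozaki. In \cite{FFO1}
they found a motion of three equal masses on the lemniscate, given by elliptic
functions, along which both $I$ and the product of the mutual distances are
constant. It does not solve \eqref{eq:newton}, since a repulsive harmonic force
has to be added to the logarithmic attraction. In \cite{FFO2} they showed that
the figure-eight choreography under a pure power law, the logarithmic potential
included, has constant $I$ only for $\alpha=2$.

We show that the conjecture is false for \eqref{eq:newton} in every dimension
$d\ge3$. As far as we know, this is the first counterexample with positive
masses for a power-law force that decays with the distance, apart from the case
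$\alpha=2$. The solutions have the form
\begin{equation}\label{eq:par}
q_1=-q_3=u,\qquad q_2=-q_4=v,\qquad q_5=0 .
\end{equation}
Let $\sn,\cn,\dn$ be Jacobi's elliptic functions of modulus $k$, let
$\cd=\cn/\dn$, and put
\[
k_*=4\sqrt2-5=0.6568\ldots
\]

\begin{theorem}\label{thm:main}
Let $m_1=m_2=m_3=m_4=1$ and $m_5=1/2$. For every $k\in(0,k_*]$, system
\eqref{eq:newton} has a solution in $\R^4$ of the form \eqref{eq:par}, defined
for all $t\in\R$, such that
\[
|u|^2=1+k\cd(\nu t),\qquad |v|^2=1-k\cd(\nu t),\qquad u\cdot v=k\sn(\nu t),
\]
where $\nu=(1-k^2)^{-1/2}$. This solution has $I\equiv4$ and is not rigid. For
$k=k_*$ it takes place in $\R^3$.
\end{theorem}

The parallelogram passes alternately through rhombi and rectangles. As $k\to0$
the solutions approach a rigidly rotating square, so in $\R^4$ the conjecture
fails even near a relative equilibrium. The next result shows that neither the
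mass ratio nor the motion can be changed.

\begin{theorem}\label{thm:unique}
Let $m_1=m_2=m_3=m_4=1$ and $m_5\ge0$, where $m_5=0$ means that the fifth body
is absent. Suppose that a solution in $\R^d$ of the form \eqref{eq:par} has
constant $I$ and is not rigid. Then $m_5=1/2$, and the solution is one of those
of Theorem \ref{thm:main}, up to scaling, isometry, and translation or reversal
of time. In particular, it is not planar, and if $d=3$ then $k=k_*$.
\end{theorem}

We also prove the logarithmic counterpart of Moeckel's theorem.

\begin{theorem}\label{thm:three}
For $N=3$, any positive masses and any $d$, every solution of
\eqref{eq:newton} with constant $I$ is rigid.
\end{theorem}

These results do not decide the logarithmic conjecture for $N\ge4$ in the plane,
or for general motions of four bodies. They make no claim about the Newtonian
potential.

We use the equations of Albouy and Chenciner \cite{AC} for the scalar products of
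positions and velocities. With them, Theorem \ref{thm:main} is a short
computation. For the other two theorems we continue the motion to the complex
domain and examine it at infinity. This strategy was used for Saari's conjecture
by Moeckel \cite{Moeckel1}, and for central configurations by Albouy and
Kaloshin \cite{AK}. Here the level curves of the potential need not be
algebraic, and we deal with them by a maximum principle. No computer calculation
is needed.

Section \ref{sec:notation} derives the reduced equations. Section
\ref{sec:five} constructs the five-body solutions. Section \ref{sec:level}
describes the complex level set of the potential, and Section \ref{sec:speed}
determines the speed of the motion along it. The theorems are proved in Section
\ref{sec:proofs}. Theorem \ref{thm:main} does not depend on Sections
\ref{sec:level} and \ref{sec:speed}.

\section{Basic notations}\label{sec:notation}

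For $z=(x,y)$ and $w=(x_1,y_1)$ put $z^\perp=(-y,x)$ and $z\wedge w=xy_1-yx_1$.
Let $E$ be the identity matrix of size two, and let
\[
\sigma(z)=\begin{pmatrix}x&y\\y&-x\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Then
\begin{equation}\label{eq:rules}
\sigma(z)\sigma(w)=(z\cdot w)E+(z\wedge w)J,\qquad
\sigma(z)J=-J\sigma(z)=\sigma(z^\perp).
\end{equation}

\subsection{Two systems}

Both problems that we study are equations for a $d\times2$ matrix $Q$, of the
form
\begin{equation}\label{eq:Q}
\ddot Q=-QA,\qquad
A=\sum_e 2\mu_e\,\frac{\ell_e\ell_e^{T}}{\ell_e^{T}B\ell_e},\qquad B=Q^{T}Q .
\end{equation}
Here $\mu_e>0$, and the $\ell_e$ are unit vectors in $\R^2$. We define unit
vectors $n_e$ by $2\ell_e\ell_e^T=E+\sigma(n_e)$.

\medskip\noindent\emph{The parallelogram system.}
Let $m_1=\dots=m_4=1$ and $\kappa=m_5+\frac12$. For motions of the form
\eqref{eq:par} the forces on $q_5$ cancel, and \eqref{eq:newton} is equivalent to
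\[
\ddot u=-\kappa\frac{u}{|u|^2}-\frac{u+v}{|u+v|^2}-\frac{u-v}{|u-v|^2}
\]
together with the equation obtained by exchanging $u$ and $v$. This is
\eqref{eq:Q} for the matrix $Q$ with columns $u,v$, and $I=2\tr B$. There are
four indices $e$. Two have $n_e=\pm(1,0)$ and $\mu_e=\kappa/2$, and two have
$n_e=\pm(0,1)$ and $\mu_e=1/2$.

\medskip\noindent\emph{The three-body system.}
Let the columns of $Q$ be Jacobi vectors, normalized so that $I=\tr B$. For a
cyclic permutation $(e,i,j)$ of $(1,2,3)$ write $q_i-q_j=Qp_e$ with
$p_e\in\R^2$. Then $|p_e|^2=1/m_i+1/m_j$ and $p_i\cdot p_j=-1/m_e$. System
\eqref{eq:newton} becomes \eqref{eq:Q} with $\ell_e=p_e/|p_e|$ and
$\mu_e=m_im_j/2$. No two of the $p_e$ are parallel or orthogonal, so the $n_e$
are pairwise linearly independent. Lagrange's identity
$\sum_e m_im_jp_ep_e^T=(m_1+m_2+m_3)E$ gives
\begin{equation}\label{eq:w}
w_1n_1+w_2n_2+w_3n_3=0,\qquad w_e=m_i+m_j .
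\end{equation}

\subsection{The reduced equations}

If $Q(t)$ solves \eqref{eq:Q}, so does $cQ(t/c)$ for $c>0$. A solution with
constant $I$ can therefore be scaled so that $\tr B\equiv2$. Then
$B=E+\sigma(z)$, and we call $z\in\R^2$ the \emph{shape}. The solution is rigid
exactly when $z$ is constant. Put
\[
s_e=1+n_e\cdot z,\qquad \Pi=\prod_e s_e,\qquad L=\sum_e\mu_e,
\]
\[
U=\sum_e\mu_e\log s_e,\qquad
G=\nabla U=\sum_e\frac{\mu_en_e}{s_e},\qquad a=\sum_e\frac{\mu_e}{s_e}.
\]
Since $\ell_e^TB\ell_e=s_e$, we have $A=aE+\sigma(G)$. Note also that
$a+z\cdot G=L$.

\begin{lemma}\label{lem:reduced}
Let $Q$ solve \eqref{eq:Q} with $\tr B\equiv 2$, and put $C=Q^T\dot Q$ and
$D=\dot Q^T\dot Q$. Then
\begin{equation}\label{eq:gram}
B=E+\sigma(z),\qquad C=\tfrac12\sigma(\dot z)+\rho J,\qquad D=LE+\sigma(\delta),
\end{equation}
where the scalar $\rho$ and the vector $\delta$ satisfy
\begin{align}
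\delta&=\tfrac12\ddot z+G+az,\label{eq:r1}\\
\dot\rho&=-z\wedge G,\label{eq:r2}\\
\dot\delta&=-a\dot z-2\rho\,G^\perp,\label{eq:r3}\\
G\cdot\dot z&=0.\label{eq:r4}
\end{align}
Conversely, let $(z,\rho,\delta)$ solve \eqref{eq:r1}--\eqref{eq:r4} on $\R$,
with all $s_e>0$. If a solution of \eqref{eq:Q} satisfies \eqref{eq:gram} at one
time, then it extends to $\R$ and satisfies \eqref{eq:gram} at all times.
\end{lemma}

\begin{proof}
Every solution of \eqref{eq:Q} satisfies the closed system (cf.\ \cite{AC})
\begin{equation}\label{eq:BCD}
\dot B=C+C^T,\qquad \dot C=D-BA,\qquad \dot D=-AC-C^TA .
\end{equation}
If $B=E+\sigma(z)$, the first equation says that $C$ has the stated form. By
\eqref{eq:rules},
\[
BA=LE+\sigma(G+az)+(z\wedge G)J,\qquad
AC+C^TA=(G\cdot\dot z)E+\sigma(a\dot z+2\rho G^\perp).
\]
As $D$ is symmetric, the second equation of \eqref{eq:BCD} is equivalent to the
stated form of $D$ together with \eqref{eq:r1} and \eqref{eq:r2}. The third is
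then equivalent to \eqref{eq:r3} and \eqref{eq:r4}.

For the converse, uniqueness for \eqref{eq:BCD} shows that \eqref{eq:gram} holds
as long as $Q$ exists. On bounded intervals of time, $Q$ and $\dot Q$ are then
bounded and the $s_e$ are bounded away from zero. Hence $Q$ exists for all time.
\end{proof}

\section{The five-body solutions}\label{sec:five}

Consider the parallelogram system. Write $z=(x,y)$, $X=1-x^2$ and $Y=1-y^2$. Then
$\Pi=XY$, $L=1+\kappa$, and
\begin{equation}\label{eq:Gpar}
G=-\Big(\frac{\kappa x}{X},\frac yY\Big),\qquad
a=\frac\kappa X+\frac1Y,\qquad
G+az=\Big(\frac xY,\frac{\kappa y}{X}\Big).
\end{equation}

\begin{proposition}\label{prop:elliptic}
Let $\kappa=1$, $0<k<1$ and $\nu=(1-k^2)^{-1/2}$. The functions
\[
x=k\cd(\nu t),\qquad y=k\sn(\nu t),\qquad
\rho=\frac\nu2(X+Y)+\frac1{4\nu},\qquad \delta=\frac z2
\]
solve \eqref{eq:r1}--\eqref{eq:r4} on $\R$, and $s_e\ge1-k$ for all $e$.
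\end{proposition}

\begin{proof}
We have $Y=\dn^2(\nu t)$ and $X=(1-k^2)/\dn^2(\nu t)$. Thus $|x|,|y|\le k$, and
\begin{equation}\label{eq:flow}
XY=\nu^{-2},\qquad \dot x=-\nu yX,\qquad \dot y=\nu xY .
\end{equation}
It follows that $\dot X=2\nu xyX$ and $\dot Y=-2\nu xyY$. By \eqref{eq:Gpar},
\[
G=-\nu^2(xY,\,yX),\qquad G^\perp=-\nu\dot z,\qquad a=\nu^2(X+Y),\qquad
G+az=\nu^2(xX,\,yY).
\]
The second formula gives \eqref{eq:r4}. Since $y^2X=X-\nu^{-2}$,
\[
\ddot x=-\nu^2xXY-2\nu^2xy^2X=x-2\nu^2xX,
\]
and in the same way $\ddot y=y-2\nu^2yY$. This gives \eqref{eq:r1}. Next,
\[
\dot\rho=\nu^2xy(X-Y)=-z\wedge G,
\]
which is \eqref{eq:r2}. Finally $2\nu\rho=a+\frac12$, so
\[
-a\dot z-2\rho G^\perp=(2\nu\rho-a)\dot z=\tfrac12\dot z=\dot\delta,
\]
which is \eqref{eq:r3}.
\end{proof}

It remains to decide when these functions are the scalar products of real
vectors.

\begin{proposition}\label{prop:real}
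The functions of Proposition \ref{prop:elliptic} come from a real solution of
\eqref{eq:Q} in some $\R^d$ if and only if $k\le k_*$. This solution is unique up
to isometry. It spans a space of dimension $4$ if $k<k_*$, and of dimension $3$
if $k=k_*$.
\end{proposition}

\begin{proof}
At $t=0$ we have $z=(k,0)$, $\dot z=(0,\nu k)$ and $\rho=\nu(5-3k^2)/4$. Hence
\eqref{eq:gram} reads
\begin{gather*}
|u|^2=1+k,\qquad |v|^2=1-k,\qquad |\dot u|^2=2+\tfrac k2,\qquad
|\dot v|^2=2-\tfrac k2,\\
u\cdot\dot v=\tfrac\nu4(1+k)(5-3k),\qquad
v\cdot\dot u=-\tfrac\nu4(1-k)(5+3k),\\
u\cdot v=u\cdot\dot u=v\cdot\dot v=\dot u\cdot\dot v=0 .
\end{gather*}
We use the two identities
\[
16(1\pm k)\big(2\pm\tfrac k2\big)=(5\pm3k)^2+(7\pm10k-k^2).
\]
By the one with lower signs, the inequality
$(u\cdot\dot v)^2\le|u|^2|\dot v|^2$ is equivalent to $7-10k-k^2\ge0$, that is,
to $k\le k_*$. When $k\le k_*$, all ten conditions are satisfied by
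\begin{equation}\label{eq:data}
\begin{aligned}
u&=\big(\sqrt{1+k},\,0,\,0,\,0\big),&
\dot u&=\frac{\big(0,\ -5-3k,\ \sqrt{7+10k-k^2},\ 0\big)}{4\sqrt{1+k}},\\
v&=\big(0,\,\sqrt{1-k},\,0,\,0\big),\qquad&
\dot v&=\frac{\big(5-3k,\ 0,\ 0,\ \sqrt{7-10k-k^2}\big)}{4\sqrt{1-k}} .
\end{aligned}
\end{equation}
Lemma \ref{lem:reduced} gives the solution. The scalar products determine the
four initial vectors up to isometry, and a solution of \eqref{eq:Q} stays in
their span. The dimension of this span is read off from \eqref{eq:data}.
\end{proof}

\begin{remark}
For $k=k_*$ the initial data in $\R^3$ are, approximately,
\[
u=(1.28719,\,0,\,0),\qquad \dot u=(0,\,-1.35383,\,0.70396),
\]
\[
v=(0,\,0.58579,\,0),\qquad \dot v=(1.29289,\,0,\,0).
\]
\end{remark}

\section{The complex level set and its ends}\label{sec:level}

In this section and the next, we consider either of the two systems. We fix a
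solution with $\tr B\equiv2$ that is not rigid, and an interval of time on which
$\dot z\ne0$. The analytic curve $z(t)$ will be called \emph{the arc}. By
\eqref{eq:r4}, $U$ has a constant value $U_0$ on it.

We now let $z$ range over $\Omega=\{z\in\C^2:\Pi\ne0\}$. The products $\cdot$ and
$\wedge$ are extended bilinearly, and $\|z\|$ denotes the Hermitian norm. We
write $\operatorname{Re}U=\sum\mu_e\log|s_e|$.

In both systems $G$ has exactly one zero $z_*$ in $\Omega$, and it is real with
all $s_e>0$. For the parallelogram it is the origin. For three bodies,
\eqref{eq:w} shows that $G=0$ means $\mu_e/s_e=cw_e$ for some $c$. The identity
$\sum w_es_e=\sum w_e$ then gives $c=L/\sum w_e$. Since $U$ is strictly concave
on the real polygon where all $s_e>0$, we have $U_0<U(z_*)$.

Let $V=G^\perp$. A prime denotes the derivative along $V$, and a \emph{leaf} is
a complex integral curve of $V$ in $\Omega\setminus\{z_*\}$. The function
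$\operatorname{Re}U$ is constant on each leaf. No piece of a leaf lies on a line,
because the restriction of $dU$ to a line meeting $\Omega$ has a pole with
positive residue.

Let $Z$ be the Zariski closure of the arc in $\Omega$. It is irreducible, and it
is invariant under $V$ because the arc is tangent to $V$. Either $Z$ is a curve,
or $Z=\Omega$. Put
\[
\Sigma=\{z\in Z:\operatorname{Re}U(z)=U_0\}.
\]
On a bounded part of $\Sigma$ the $|s_e|$ are bounded above, and hence also away
from zero. So $\Sigma$ is closed in $\C^2$. It avoids $z_*$ and is a union of
leaves. If $Z$ is a curve, then $dU$ vanishes on it and $Z=\Sigma$. In that case
$Z$ has no singular point, since such points would be isolated and preserved by
the flow of $V$. Thus $Z$ is smooth in both cases.

\subsection{The ends}

Let $z$ tend to infinity in a level set of $\operatorname{Re}U$. For three
bodies, at least two of the $s_e$ have the order of $\|z\|$, so the third tends
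to zero. For the parallelogram, one of $x,y$ is large and the other tends to
$\pm1$. Hence, outside a compact set, the level set splits into disjoint closed
pieces, some possibly empty, indexed by $e$. We call them \emph{ends}.

In the end $e$, the function $s_e$ tends to zero and exactly two others, $s_i$
and $s_j$, have the order of $\|z\|$. The fourth, if there is one, tends to $2$.
Put
\[
\lambda_e=\frac{\mu_i+\mu_j}{\mu_e}.
\]
Then $|s_e|$ is comparable to $\|z\|^{-\lambda_e}$ in this end.

\begin{lemma}\label{lem:dense}
Every open piece of a leaf contained in $Z$ is Zariski dense in $Z$.
\end{lemma}

\begin{proof}
This is clear if $Z$ is a curve. Let $Z=\Omega$, and suppose that a piece of a
leaf lies on an irreducible algebraic curve $\Gamma\subset\Omega$. Then $dU=0$ on
$\Gamma$, so $\Gamma$ lies in a level set of $\operatorname{Re}U$. As $\Gamma$ is
not on a line, each $s_e$ is nonconstant on $\Gamma$. It therefore tends to zero
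along some branch of $\Gamma$ at infinity. The Puiseux expansion of this branch
shows that $\lambda_e$ is rational. In both systems it follows that the $\mu_e$
are proportional to positive integers $N_e$. The arc then lies on a curve
$\prod s_e^{N_e}=\text{const}$, which contradicts $Z=\Omega$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\psi$ be continuous on $\Sigma$ and holomorphic along the leaves. If
$\psi(z)\to0$ as $\|z\|\to\infty$ in $\Sigma$, then $\psi\equiv0$.
\end{lemma}

\begin{proof}
Otherwise $|\psi|$ attains a positive maximum, on a compact set $K$. Take a point
of $K$ where $\|z\|$ is largest. By the maximum principle, $K$ contains a small
disc around this point in its leaf. But $\|z\|^2$ is strictly subharmonic on that
disc, so it has no maximum at the center.
\end{proof}

\subsection{Estimates}

We shall need the rational functions
\[
h=\sum_e\mu_e\Big(\frac{s_e'}{s_e}\Big)^2=-V\cdot G',\qquad
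g=G\cdot G-(z\cdot G)^2 .
\]
Note that $h>0$ on the arc. Fix an index $e$. Write $\mu=\mu_e$ and
$\lambda=\lambda_e$, and use the coordinates $s=s_e$ and $\xi=n_e\wedge z$. The
symbol $\varepsilon$ stands for any function that is holomorphic in $(s,1/\xi)$
near $(0,0)$ and vanishes there.

\begin{lemma}\label{lem:estimates}
We have
\[
\xi'=\frac{\mu}{s}(1+\varepsilon),\qquad
s'=-\frac{\lambda\mu}{\xi}(1+\varepsilon),\qquad
\Pi=\pi_e\,s\xi^2(1+\varepsilon),
\]
\[
h=\frac{\lambda(\lambda+1)\mu^3}{s^2\xi^2}(1+\varepsilon),\qquad
g=\frac{2(\lambda+1)\mu^2}{s}(1+\varepsilon).
\]
Here $\pi_e=(n_e\wedge n_i)(n_e\wedge n_j)$ for three bodies, and $\pi_e=-2$ for
the parallelogram.
\end{lemma}

\begin{proof}
Since $z=(s-1)n_e+\xi n_e^\perp$, we have
$s_i=(n_e\wedge n_i)\,\xi\,(1+\varepsilon)$, and likewise for $s_j$. The fourth
function, if present, is $2-s$. This gives the formula for $\Pi$. The components
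of $G$ in the frame $n_e,n_e^\perp$ are
\[
G_1=n_e\cdot G=\frac\mu s(1+\varepsilon),\qquad
G_2=n_e\wedge G=\frac{\lambda\mu}{\xi}(1+\varepsilon),
\]
and $\xi'=G_1$, $s'=-G_2$. In $h$, the index $e$ contributes
$\lambda^2\mu^3(s\xi)^{-2}$ to the leading term, and $i,j$ together contribute
$\lambda\mu^3(s\xi)^{-2}$. Finally $z\cdot G=(s-1)G_1+\xi G_2$, so that
\[
g=(2s-s^2)G_1^2+2(1-s)\xi G_1G_2+(1-\xi^2)G_2^2 .
\]
The first two terms give $2\mu^2/s$ and $2\lambda\mu^2/s$, and the third is
holomorphic in $(s,1/\xi)$.
\end{proof}

\section{The constraint on the speed}\label{sec:speed}

On the arc write $\dot z=fV$, and put $F=f^2$ and $R=\rho/f$. The time derivative
is $f$ times the derivative along $V$. Therefore
\[
\dddot z=f\big(\tfrac12F''V+\tfrac32F'V'+FV''\big).
\]
Substituting \eqref{eq:r1} in \eqref{eq:r3} and dividing by $f$, we obtain
\begin{equation}\label{eq:vector}
\big(\tfrac14F''+2a+2R\big)V+\tfrac34F'V'+\tfrac12FV''+G'+a'z=0 .
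\end{equation}
We take the scalar product with $G$. We have $V\cdot G=0$ and $V'\cdot G=h$.
Since $V'\cdot G'=0$, also $V''\cdot G=h'$. Moreover $a'=-(z\cdot G)'$. The
result is the linear equation
\begin{equation}\label{eq:N}
\tfrac32hF'+h'F+g'=0 .
\end{equation}
Equation \eqref{eq:r2} becomes
\begin{equation}\label{eq:T}
FR'+\tfrac12F'R=-z\wedge G .
\end{equation}

These equations make sense on every leaf in $Z$. On such a leaf $h\not\equiv0$,
by Lemma \ref{lem:dense}. A vector whose product with $G\neq0$ vanishes is a
multiple of $V$. Hence, for any local solution $F$ of \eqref{eq:N}, equation
\eqref{eq:vector} defines a unique function $R$. Using a component of $V$ that
does not vanish at a given point, we get
\begin{equation}\label{eq:R}
R=-\tfrac18F''+b_2F'+b_1F+b_0,
\end{equation}
where the $b_i$ are rational functions of $z$, regular at that point. We call $F$
\emph{admissible} if \eqref{eq:T} holds as well.

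\begin{lemma}\label{lem:bounded}
Let $z_0$ be a point of a leaf in $Z$. Every admissible solution on a small slit
disc around $z_0$ in the leaf is bounded near $z_0$. If $h(z_0)=0$, then
\eqref{eq:N} has a solution there that is not admissible.
\end{lemma}

\begin{proof}
If $h(z_0)\ne0$, all solutions of \eqref{eq:N} are holomorphic at $z_0$. Let
$h(z_0)=0$, and let $\tau$ be the time of the flow of $V$, with $\tau=0$ at
$z_0$. The solutions of \eqref{eq:N} are
\[
F=-\tfrac23\,h^{-2/3}\int h^{-1/3}g'\,d\tau .
\]
Each is a convergent Puiseux series, plus possibly a constant multiple of
$h^{-2/3}\log\tau$. Since the constant of integration is arbitrary, some of them
are unbounded. An unbounded one has a leading term $c\tau^{-\gamma}(\log\tau)^l$
with $c\ne0$, $\gamma>0$ and $l\in\{0,1\}$. By \eqref{eq:R}, the left side of
\eqref{eq:T} then has the leading term
\[
\tfrac18c^2\gamma(\gamma+1)\big(\tfrac32\gamma+2\big)\,
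\tau^{-2\gamma-3}(\log\tau)^{2l}.
\]
The right side is bounded, so this solution is not admissible.
\end{proof}

\begin{proposition}\label{prop:speed}
On the arc, $f^2=\theta\,\Pi$, where $\theta$ is one of the constants
\[
\theta_e=-\frac{4}{\mu_e(\lambda_e+2)\,\pi_e}.
\]
In the three-body system, $\theta=\theta_1=\theta_2=\theta_3$.
\end{proposition}

\begin{proof}
\emph{Step 1: $F$ is algebraic.}
Use \eqref{eq:N} to eliminate the derivatives of $F$ from \eqref{eq:R} and
\eqref{eq:T}. This gives a polynomial $\mathcal P$ of degree at most two, with
coefficients in the function field $\C(Z)$, such that a solution of \eqref{eq:N}
is admissible exactly when $\mathcal P(F)=0$. By Lemma \ref{lem:dense}, elements
of $\C(Z)$ restrict to meromorphic functions on every leaf in $Z$.

The function $h$ has a zero on $\Sigma$. Otherwise Lemma \ref{lem:max} would
apply to $1/(h\Pi^2)$, which has the order of $\xi^{-2}$ in every end. By Lemma
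\ref{lem:bounded}, some solution of \eqref{eq:N} is not admissible, and so
$\mathcal P\neq0$. Thus the function $F=f^2$ on the arc is algebraic over
$\C(Z)$. Let $\mathcal M(T)$ be its monic minimal polynomial. We call the roots
of $\mathcal M$ the \emph{branches} of $F$.

\emph{Step 2: the branches are locally bounded on $Z$.}
Write \eqref{eq:N} as $F'=c_1F+c_0$, and let $\mathcal M'$ be obtained by
differentiating the coefficients of $\mathcal M$ along $V$. The polynomials
\[
\mathcal P\qquad\text{and}\qquad \mathcal M'+(c_1T+c_0)\,\partial_T\mathcal M
\]
vanish at $T=F$, so they are divisible by $\mathcal M$. On any leaf in $Z$, the
roots of $\mathcal M$ are finite and simple outside a discrete set. Implicit
differentiation now shows that every branch is an admissible solution of
\eqref{eq:N} along the leaf.

Suppose that a coefficient of $\mathcal M$ is not regular on $Z$. As $Z$ is
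smooth, its polar set has codimension one. So the coefficient tends to infinity at
some point $z_0\ne z_*$ of $Z$. But all branches are bounded near $z_0$ on the
leaf through $z_0$, by Lemma \ref{lem:bounded}. Hence the coefficients of
$\mathcal M$ are regular on $Z$, and the branches are locally bounded.

\emph{Step 3: the limits in the ends.}
In the end $e$ of $\Sigma$, the function $\xi$ is a local coordinate on the
leaves. Let $\vartheta=\xi\,d/d\xi$ along them. By Lemma \ref{lem:estimates},
$\vartheta s=-\lambda s(1+\varepsilon)$, so $\vartheta$ maps functions of type
$\varepsilon$ to functions of that type. Consequently
\[
\vartheta h=(2\lambda-2+\varepsilon)h,\qquad
\vartheta g=(\lambda+\varepsilon)g,\qquad
\vartheta(s\xi^2)=(2-\lambda+\varepsilon)s\xi^2 .
\]
Write a branch as $F=s\xi^2\Phi$. Equation \eqref{eq:N}, with $\vartheta$ in
place of the prime and divided by $hs\xi^2$, becomes
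\begin{equation}\label{eq:Phi}
\tfrac32\,\vartheta\Phi+\big(1+\tfrac\lambda2+\varepsilon\big)\Phi
+\tfrac2\mu+\varepsilon=0 .
\end{equation}
Fix a large number $\xi_0$. Each point of the end with $|\xi|>\xi_0$ is joined,
within its leaf, to the compact set $\{|\xi|=\xi_0\}$ of the end by a path on
which $\arg\xi$ is constant. On this path $\vartheta=d/d\log|\xi|$. The initial
values of $\Phi$ are uniformly bounded by Step 2, the terms $\varepsilon$ tend to
zero uniformly, and $1+\lambda/2>0$. So \eqref{eq:Phi} gives
\[
\Phi\longrightarrow-\frac{4}{\mu(\lambda+2)}\qquad\text{as }|\xi|\to\infty,
\]
uniformly in the end and for all branches. In other words, $F/\Pi\to\theta_e$.

\emph{Step 4: conclusion.}
Let $\psi$ be the product of $\prod_e(F/\Pi-\theta_e)$ over all branches of $F$.
It is regular on $Z$ by Step 2, and tends to zero at infinity in $\Sigma$ by Step
3. By Lemma \ref{lem:max} it vanishes on $\Sigma$, hence on the arc, and hence on
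$Z$. Now $\psi$ is the norm of the element $\prod_e(F/\Pi-\theta_e)$ of the field
$\C(Z)(F)$. This element is therefore zero, and $F/\Pi$ equals one of the
$\theta_e$. Call this constant $\theta$.

By Step 3, $\theta=\theta_e$ whenever the end $e$ of $\Sigma$ is unbounded. For
three bodies this is so for every $e$. Otherwise $1/s_e$ would tend to zero at
infinity in $\Sigma$, contradicting Lemma \ref{lem:max}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The masses give $\kappa=1$. Take the solution with initial data \eqref{eq:data}.
By Propositions \ref{prop:elliptic} and \ref{prop:real}, it exists for all time
and satisfies $|u|^2=1+x$, $|v|^2=1-x$ and $u\cdot v=y$, with $x=k\cd(\nu t)$ and
$y=k\sn(\nu t)$. Hence $I=2|u|^2+2|v|^2=4$, while $|q_1-q_5|^2$ oscillates
between $1-k$ and $1+k$. For $k=k_*$ the fourth coordinates in \eqref{eq:data}
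vanish, and the motion stays in $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Scale the solution so that $\tr B\equiv2$. For each of the four indices,
$\mu_e(\lambda_e+2)=1+\kappa$ and $\pi_e=-2$. Proposition \ref{prop:speed} gives
$f^2=\theta XY$ with $\theta=2/(1+\kappa)$. Since $V=(y/Y,\,-\kappa x/X)$,
\[
\dot x^2=\theta X\Big(\frac1Y-1\Big),\qquad
\dot y^2=\theta\kappa^2\,Y\Big(\frac1X-1\Big).
\]
Neither $x$ nor $y$ is constant, because the arc is not on a line. We
differentiate, using that $X^\kappa Y$ is constant, and find
\[
\ddot x=\theta x-\frac{2x}{Y},\qquad
\ddot y=\theta\kappa^2y-\frac{2\kappa y}{X}.
\]
By \eqref{eq:r1} and \eqref{eq:Gpar}, $\delta=\frac\theta2(x,\kappa^2y)$. By
\eqref{eq:r3}, $\dot\delta$ is parallel to $\dot z$. Hence $\kappa=1$, that is,
$m_5=1/2$.

Now $\theta=1$, and $f^2=XY$ is a constant, which we write as $1-k^2=\nu^{-2}$
with $0<k<1$ and $\nu>0$. After reversing time if necessary, $f=-1/\nu$, and $z$
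satisfies \eqref{eq:flow}. The level curve $XY=1-k^2$ in the square $|x|,|y|<1$
is a single closed curve through $(k,0)$. So, after a translation of time, $z$ and
$\delta$ are those of Proposition \ref{prop:elliptic}. The same holds for $\rho$,
which is determined by \eqref{eq:r3}. Lemma \ref{lem:reduced} and Proposition
\ref{prop:real} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that a solution with $\tr B\equiv2$ is not rigid.

\emph{Part 1: the masses are equal.}
By \eqref{eq:w}, there is $c\ne0$ such that
\[
n_1\wedge n_2=cw_3,\qquad n_2\wedge n_3=cw_1,\qquad n_3\wedge n_1=cw_2 .
\]
Thus $\pi_e=-c^2w_1w_2w_3/w_e$. Also $\mu_e(\lambda_e+2)=L+\mu_e$. By Proposition
\ref{prop:speed}, the number
\[
\eta_e=\frac{2(L+\mu_e)}{w_e}=m_e+\frac{2m_im_j}{m_i+m_j}
\]
does not depend on $e$. Number the bodies so that $m_3$ is the smallest mass. In
\[
\eta_1-\eta_2=(m_1-m_2)\Big(1-\frac{2m_3^2}{(m_1+m_3)(m_2+m_3)}\Big)
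\]
the second factor is at least $1/2$, so $m_1=m_2$. Then
$\eta_1-\eta_3=(m_1-m_3)\,m_3/(m_1+m_3)$, so $m_1=m_3$.

\emph{Part 2: equal masses are impossible.}
Rescale time so that all $\mu_e=1$. Then $L=3$ and $s_1+s_2+s_3=3$, and $\Pi$ is
constant on the arc. For $i\ne j$ we have $n_i\cdot n_j=-\frac12$ and
$(n_i\wedge n_j)^2=\frac34$. Proposition \ref{prop:speed} gives
$f^2=\frac43\Pi$. From $\dot s_e=-f\,n_e\wedge G$ we obtain the Volterra equations
\[
\dot s_1=\omega s_1(s_2-s_3),\qquad
\dot s_2=\omega s_2(s_3-s_1),\qquad
\dot s_3=\omega s_3(s_1-s_2),
\]
where $\omega^2=1/\Pi$. Put $S=s_2+s_3$ and $p=s_2s_3$. Then
\[
\Pi\ddot s_1=s_1S(S-s_1)-2\Pi,\qquad
\Pi\,n_1\cdot G=p-\tfrac12s_1S,\qquad \Pi a=p+s_1S .
\]
Since $n_1\cdot z=s_1-1$ and $\Pi=s_1p$, equation \eqref{eq:r1} yields
\[
\Pi\,n_1\cdot\delta=\tfrac12s_1S\,(S+s_1-3)=0 .
\]
Likewise $n_2\cdot\delta=0$. Hence $\delta=0$ and $D=3E$. Equation \eqref{eq:r3}
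now gives $\rho=-af/2$, and therefore
\[
\rho^2=\frac{\Pi}{3}\Big(\frac1{s_1}+\frac1{s_2}+\frac1{s_3}\Big)^2
\ge\Pi\Big(\frac1{s_1s_2}+\frac1{s_2s_3}+\frac1{s_3s_1}\Big)=3 .
\]
On the other hand, the columns of $\dot Q$ are orthogonal, of squared length $3$.
Bessel's inequality for the columns of $Q$ gives $\tr(CC^T)\le3\tr B=6$. By
\eqref{eq:gram},
\[
\tr(CC^T)=\tfrac12|\dot z|^2+2\rho^2>6 .
\]
This contradiction proves the theorem.
\end{proof}

\end{document}
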